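\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[The Price of Immunity]{The Price of Immunity to Strategic Admissions in School Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many school systems that reformed their admission rules to curb gaming kept a cap on the length of students' lists, and so stopped short of strategy-proofness. We show what they can get in return. For large markets with $m$ schools we determine the exact worst-case frontier between immunity to manipulation and ex-ante efficiency, over all anonymous mechanisms. Efficiency can be guaranteed up to a factor $\gamma$ together with immunity up to a factor $\rho$ if and only if $\rho\ge\sup_{\eta\ge0}(1+m\eta)/(1+\eta)^\gamma$. The frontier is attained by the Gale-Shapley mechanism with a lottery that students can weight. The capped mechanisms used in practice are within a factor of four of the frontier. Under a proportional fairness criterion, in finite as well as large markets, they are optimal up to one place on the list.
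\end{abstract}

\maketitle

\section{Introduction}

School systems in Chicago, Denver, England and Ghana have changed their admission rules to make them harder to game. Most adopted the Gale-Shapley mechanism with a cap $k$ on the number of schools that a student may list ($GS^k$). Chinese provinces adopted a close relative. Bonkoungou and Nesterov (2020) showed that these reforms increased \emph{immunity to strategic admissions}, and they closed with a question that their criterion cannot answer. The uncapped mechanism is completely immune. Why would a designer settle for less?

One answer is that immunity has a price. Suppose that seats are rationed by lottery and that every student can safely report her ranking. Then the mechanism does not learn how much she cares about each school. The highly manipulable Boston mechanism does learn this, and it can make everyone better off ex ante (Abdulkadiro\u{g}lu, Che and Yasuda, 2011). It also hurts students who do not strategize (Pathak and S\"onmez, 2008). These findings describe two extremes, and the reforms landed between them. How much efficiency must be given up for each degree of immunity? And is a cap a sensible way to make the trade?

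To answer these questions we measure both objectives. A student may aim at her first choice, at one of her first two choices, and so on. Under a strategy-proof mechanism one report is best for all these aims. We call an equilibrium \textbf{$\rho$-immune} if having to choose among the aims costs no student more than a factor $\rho$ in expected utility. We call it \textbf{$\gamma$-efficient} if no group of students can be reassigned so that each member gains more than a factor $\gamma$.

Our main result is the exact frontier. In large markets with $m$ schools, and for $1<\gamma\le m$, a mechanism can guarantee both properties if and only if
\[
\rho\ \ge\ F_m(\gamma)=\frac m\gamma\left(\frac{m(\gamma-1)}{\gamma(m-1)}\right)^{\gamma-1}.
\]
The impossibility half covers every anonymous mechanism, including those that ask for cardinal utilities and know their distribution. The possibility half needs only a change in how the uncapped Gale-Shapley mechanism breaks ties. A student may move lottery weight toward particular schools at a known cost. Truthful ranking stays dominant. A student who ignores the option loses at most the factor $F_m(\gamma)$, whatever the others do.

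Two consequences bear on the puzzle. First, the frontier is flat at full immunity, so a first-order improvement in the efficiency guarantee costs only a second-order loss of immunity. Second, caps come close to the frontier. Every equilibrium of $GS^k$ is $(m/k)$-immune, and in large markets it is $(k+1)$-efficient, however many schools there are. When welfare is judged by proportional fairness, $GS^k$ guarantees the factor $k+1$, and no equally immune mechanism can guarantee less than $k$.

\subsection*{Illustrative Example} Schools $a$ and $b$ have seats for $10\%$ and $30\%$ of a large population, and a lottery sets the priorities. Half of the students value $(a,b)$ at $(10,1)$, and the other half at $(11,10)$. Without a cap everyone ranks $a$ first, and the two groups have expected utilities $1.3$ and $4.1$.

Now allow one school per list. In equilibrium the first group applies to $a$ and the second to $b$. The admission chances are $0.2$ and $0.6$, and the expected utilities rise to $2$ and $6$. But a student of the first group must now choose between a $0.2$ chance at her first choice and a $0.6$ chance of being placed at all. If she could have both, her expected utility would be $2.4$. The cap raises everyone's welfare by more than $45\%$, and it raises $\rho$ from $1$ to $1.2$.

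\medskip
The closest work is Immorlica, Lucier, Weyl and Mollner (2017), from whom we take the idea of measuring ex-ante inefficiency by a factor. They bound this factor for the Boston mechanism, for a raffle, and for the choice-augmented deferred acceptance mechanism of Abdulkadiro\u{g}lu, Che and Yasuda (2015). They also show that ordinal mechanisms can be arbitrarily inefficient. Our mechanism combines the raffle's divisible tickets with the idea, due to Abdulkadiro\u{g}lu, Che and Yasuda, of letting students influence tie-breaking. To our knowledge the frontier between the two extremes, a mechanism that attains it, and the optimality of caps are new.

Section 2 sets up the model. Section 3 derives the frontier and places the reforms relative to it. Section 4 turns to other welfare criteria, Section 5 to markets with moderate scarcity, and Section 6 concludes. All proofs are in the appendix.

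\section{Model}

There is a set $S$ of $m\ge2$ schools and a finite or countable set of student types. Type $\theta$ has population share $\lambda_\theta>0$ and a vector $u_\theta$ of distinct positive utilities for the schools. Being unmatched has utility $0$.\footnote{Unacceptable schools can be given utility $0$ and left off the lists.} At school $s$ the type belongs to a priority class $e_s(\theta)\in\{1,\dots,E\}$, where class $1$ is the best. If $E=1$ we speak of a \textbf{lottery market}.

School $s$ has $q_s>0$ seats per student. In a \textbf{finite market} there are $n$ students with independent types drawn from $\lambda$, and $nq_s$ is an integer. In a \textbf{large market} there is a unit mass of students.

An \textbf{assignment} is a vector $x\in\mathbb R^S_+$ of admission probabilities with sum at most one. We write $x(A)=\sum_{s\in A}x_s$. An \textbf{allocation} $(x_\theta)$ gives an assignment to each type and satisfies $\sum_\theta\lambda_\theta x_\theta\le q$. School $s$ is \textbf{full} if its constraint binds.

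A \textbf{mechanism} consists of a set of messages and a rule, possibly random, that turns messages and priority classes into a matching. The rule treats students anonymously. Messages are unrestricted, and the rule may depend on the market. A student knows the market and her own type when she chooses her message. An \textbf{equilibrium} is a symmetric Bayes-Nash equilibrium, possibly mixed.

In equilibrium a student faces a \textbf{menu}: the set of assignments that her messages, and mixtures of them, would give her. Her assignment $x_\theta$ maximizes $u_\theta\cdot x$ over the menu, and her payoff is $U_\theta=u_\theta\cdot x_\theta$. In a lottery market all students face the same menu. Our impossibility results use nothing else about the mechanism.

\subsection{Mechanisms}

\subsubsection*{Gale-Shapley} Each student submits a list of schools and receives a lottery number at each school. Schools rank students by class and then by number, lower being better. The mechanism $GS$ selects the student-optimal stable matching. The numbers are uniform on $[0,1]$. A student may have one number for all schools (a single lottery) or an independent number at each.

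\subsubsection*{Constrained version} For $1\le k\le m$, the mechanism $GS^k$ is $GS$ with lists of at most $k$ schools.

\subsubsection*{Chinese parallel and Boston} The mechanism $Ch^{(k)}$ runs $GS$ on the first $k$ entries of the lists and makes these admissions final. It then repeats with the next $k$ entries, the remaining students and the remaining seats (Chen and Kesten, 2017). The Boston mechanism is $Ch^{(1)}$.

\subsubsection*{Weighted Gale-Shapley} Fix $\gamma\in(1,m]$ and let $\eta^*=\frac{m-\gamma}{m(\gamma-1)}$. In the mechanism $WGS^\gamma$ a student submits a list of any length and a number $\eta\in[0,\eta^*]$. She receives the \textbf{general weight}
\[
\beta=(1+\eta)^{-\gamma}.
\]
She also chooses \textbf{extra weights} $\alpha_s\ge0$ with total $|\alpha|\le m\eta\beta$, and starting points $o_s\in[0,1)$. She then gets one uniform draw $\xi\in[0,1)$, and her lottery number at school $s$ is
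\[
z_s=\min\left\{\frac{\xi}{\beta},\ \frac{\langle\xi-o_s\rangle}{\alpha_s}\right\}.
\]
Here $\langle\cdot\rangle$ is the fractional part, and the second term is omitted if $\alpha_s=0$. The matching is computed by $GS$. The \textbf{sincere message} is the true ranking with $\eta=0$, which gives the ordinary number $\xi$ at every school. For $\gamma=m$ the mechanism is $GS$ with a single lottery.

\subsubsection*{Large markets} In a large market the outcome of $GS$ is described by cutoffs (Azevedo and Leshno, 2016). Let the numbers lie in $[0,K]$, where $K=(1+\eta^*)^\gamma$ for $WGS^\gamma$ and $K=1$ otherwise. Given cutoffs $C_s\in[0,KE]$, a student qualifies for $s$ if $K(e_s-1)+z_s\le C_s$. She gets the first school on her list for which she qualifies. The cutoffs \textbf{clear the market} if demand is at most $q_s$ at every school, with equality whenever $C_s<KE$.

An equilibrium consists of strategies and cutoffs such that the strategies are optimal given the cutoffs and the cutoffs clear the market. We do not fix a selection among market-clearing cutoffs. Our guarantees hold for all of them.

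\section{Results}

Consider a student with utilities $u$ and ranking $s_1,\dots,s_m$. Let $A_j=\{s_1,\dots,s_j\}$ and $d_j=u_{s_j}-u_{s_{j+1}}$, where $u_{s_{m+1}}=0$. Her payoff from $x$ is $\sum_jd_j\,x(A_j)$. Let $y_j$ be the supremum of $x(A_j)$ over her menu. This is her best chance of getting $s_j$ or better. Her \textbf{ideal payoff} is
\[
\bar U=\sum_jd_j\,y_j .
\]

\begin{definition}
An equilibrium is \textbf{$\rho$-immune} if $\bar U_\theta\le\rho\,U_\theta$ for every type $\theta$.
\end{definition}

If the admission to every school is strategy-proof in the sense of Bonkoungou and Nesterov (2020), then the truthful report attains every $y_j$, and $\rho=1$. In general, $\rho$-immunity is a weak requirement. It follows from each of two more familiar ones.
\begin{itemize}
\item \textbf{Sincere students are protected within $\rho$.} Some message that depends only on the student's ranking gives her $x(A_j)\ge y_j/\rho$ for every $j$.
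\item \textbf{Immunity in hindsight within $\rho$.} If a student could choose her message after seeing the other messages and the lottery, her expected payoff would be at most $\rho\,U_\theta$.
\end{itemize}
We prove impossibility for the weak requirement, and each positive result delivers one of the two stronger ones.

A welfare comparison should not treat the overriding of priorities as a free gain. We call an allocation $(\tilde x_\theta)$ \textbf{admissible} at $(x_\theta)$ if, for every school $s$ and every class $e<E$, it places at $s$ at least as many students of class $e$ or better. This is in the spirit of the two-sided efficiency of He, Miralles, Pycia and Yan (2018). In a lottery market every allocation is admissible.

\begin{definition}
An equilibrium of a large market is \textbf{$\gamma$-efficient} if there are no masses $\nu_\theta\in[0,\lambda_\theta]$, not all zero, and assignments $x'_\theta$ such that
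\begin{itemize}
\item moving a mass $\nu_\theta$ of each type from $x_\theta$ to $x'_\theta$ gives an admissible allocation, and
\item $u_\theta\cdot x'_\theta>\gamma\,U_\theta$ whenever $\nu_\theta>0$.
\end{itemize}
The \textbf{average gain} at an equilibrium of any market is the supremum of $\sum_\theta\lambda_\theta\,u_\theta\cdot\tilde x_\theta/U_\theta$ over admissible allocations, with $0/0=0$.
\end{definition}

Immorlica et al.\ (2017) rule out only reassignments in which the whole population gains. Our notion is more demanding. We use it because otherwise one group that is sure of its first choice would make any outcome efficient.

\subsection{The frontier}
For $1\le\gamma\le m$ define
\[
F_m(\gamma)=\sup_{\eta\ge0}\frac{1+m\eta}{(1+\eta)^\gamma}.
\]
We have $F_m(1)=m$ and $F_m(m)=1$. For $\gamma>1$ the supremum is attained at $\eta^*$, which gives the formula in the introduction. That formula implies
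\begin{equation}\label{eq:F}
F_m(\gamma)\ge\frac m\gamma\Big(1-\frac1\gamma\Big)^{\gamma-1}.
\end{equation}

\begin{theorem}\label{th:lower}
Let $1\le\gamma\le m$ and $\rho<F_m(\gamma)$. There is a large lottery market with $m$ schools in which no equilibrium of any mechanism is both $\rho$-immune and $\gamma$-efficient.
\end{theorem}

The idea is as follows. Approximate efficiency yields shadow prices for the seats. Consider a student who cares mostly about one target, and with intensity $\eta$ about all schools. Efficiency limits the value of the seats that she may use. Incentive compatibility then limits how fast her payoff can grow with $\eta$, and the limit is $(1+\eta)^\gamma$. Her ideal payoff grows like $1+m\eta$.

\begin{theorem}\label{th:upper}
Let $1<\gamma\le m$.
\begin{itemize}
\item[(i)] In every market, listing the schools truthfully is weakly dominant under $WGS^\gamma$ for any choice of weights and starting points. Sincere students are protected within $F_m(\gamma)$, whatever the other students do.
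\item[(ii)] In every large market, $WGS^\gamma$ has an equilibrium, and every equilibrium is $\gamma$-efficient.
\end{itemize}
\end{theorem}

The mechanism needs no information about the distribution of types. It is stable with respect to the submitted lists, so it respects priority classes and wastes no seats.

\begin{corollary}
Let $1<\gamma\le m$. There is a mechanism whose equilibria exist and are $\rho$-immune and $\gamma$-efficient in every large market with $m$ schools if and only if $\rho\ge F_m(\gamma)$. The same is true with protection of sincere students in place of immunity.
\end{corollary}

In particular, the best efficiency factor compatible with full immunity is exactly $m$. Differentiating gives $F_m'(\gamma)=-F_m(\gamma)\ln(1+\eta^*)$, which vanishes at $\gamma=m$. So a designer who trades off the two guarantees at any finite, positive rate does not choose a strategy-proof mechanism. With ten schools, letting strategy improve admission chances by at most $7\%$ lowers $\gamma$ from $10$ to $7$.

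\subsection{Reforms and the frontier}

\begin{theorem}\label{th:caps}
In every market, every equilibrium of $GS^k$ is immune in hindsight within $m/k$ and has average gain at most $k+1$. In a large market it is also $(k+1)$-efficient. In lottery markets the same statements hold for $Ch^{(k)}$.
\end{theorem}

The welfare bounds do not depend on the number of schools, their sizes or the preferences. Theorem \ref{th:lower} and \eqref{eq:F} now give the following.

\begin{corollary}
Let $k<m$. No mechanism that is $(k+1)$-efficient in all large markets can improve on the immunity guarantee $m/k$ of $GS^k$ by more than the factor $(1+1/k)^{k+1}\le4$.
\end{corollary}

Thus replacing Boston by $GS^k$, lengthening the list, and widening the Chinese bands all move the guarantees along the frontier, up to a constant. Table \ref{tab} shows the numbers for ten schools. Caps have one clear drawback relative to $WGS^\gamma$. They limit the gain from hindsight, but they do not protect a student who simply lists her top $k$ schools.

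\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\toprule
Efficiency factor $\gamma$ & 2 & 3 & 5 & 7\\
\midrule
Best possible immunity $F_{10}(\gamma)$ & 2.78 & 1.83 & 1.25 & 1.07\\
Cap $k=\gamma-1$ & 1 & 2 & 4 & 6\\
Immunity guaranteed by $GS^k$ & 10 & 5 & 2.5 & 1.67\\
\bottomrule
\end{tabular}
\caption{The frontier and the caps with ten schools.}\label{tab}
\end{table}

\section{Comparison with Other Welfare Criteria}

Theorem \ref{th:lower} uses schools of very different sizes, and the group that gains may be small. In this section we give a bound for any proportions between the capacities, under two other criteria. One is the average gain, which measures the distance from proportional fairness (Kelly, 1997). The other is Nash welfare, the geometric mean of the payoffs.

Number the schools in any order, and put
\[
Q_j=q_1+\dots+q_j,\qquad D=\sum_{j=1}^m\frac{q_j}{Q_j}.
\]
For equal capacities $D=1+\frac12+\dots+\frac1m$. For rapidly increasing capacities $D$ is arbitrarily close to $m$.

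\begin{theorem}\label{th:avg}
Let $\rho\ge1$ and $0<\varepsilon<1$, and consider finite or large lottery markets with capacities $q$.
\begin{itemize}
\item[(i)] If $Q_m\le\varepsilon/D$, there is a type distribution under which every $\rho$-immune equilibrium of every mechanism has average gain at least $(1-2\varepsilon)D/\rho$.
\item[(ii)] If $Q_m\le1/D$, there is a type distribution under which, at every $\rho$-immune equilibrium of every mechanism, some allocation multiplies Nash welfare by at least $D/(4\rho)$. The same allocation multiplies the payoffs of at least half of the students by at least $D/(8\rho)$.
\end{itemize}
\end{theorem}

In a finite market our allocations respect capacities in expectation. This only strengthens Theorem \ref{th:caps}. It does not drive Theorem \ref{th:avg}, whose proof gives each school to one type. With seat numbers fixed and $n\to\infty$, those allocations can be carried out ex post with vanishing loss.

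Taking $\rho=m/k$, $D$ close to $m$ and $\varepsilon$ small, we obtain the sharpest form of our explanation for the caps.

\begin{corollary}
Over finite markets with $m$ schools, and likewise over large ones, $GS^k$ guarantees immunity $m/k$ and average gain at most $k+1$. No mechanism that guarantees immunity $m/k$ can guarantee an average gain below $k$.
\end{corollary}

\section{Markets with moderate scarcity}

The number $m$ enters our guarantees because the schools may have $m$ widely separated levels of selectivity. When admission chances are less dispersed, a logarithm takes its place.

\begin{proposition}\label{pr:caps}
Let $k\ge2$ and $N>1$. In a large lottery market with a single lottery and $q_s\ge1/N$ for all $s$, every equilibrium of $GS^k$ is immune in hindsight within $1+\frac{\ln N}{k-1}$.
\end{proposition}

Caps remain optimal in this class of markets. Apply Theorem \ref{th:avg}(i) to $\lfloor N/\ln^2N\rfloor$ schools of equal size $1/N$. It shows that, for every mechanism, the immunity guarantee times the average gain guarantee is at least $(1-o(1))\ln N$. For $GS^k$ this product is at most $(k+1)(1+\frac{\ln N}{k-1})$. This is $O(\ln N)$ for $2\le k\le\ln N$, and it is $(1+o(1))\ln N$ when $k\to\infty$ and $k=o(\ln N)$.

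The weighted mechanism can be adapted in a similar way. Call $C_s-K(e_s-1)$ a student's \textbf{lottery cutoff} at $s$ when it lies strictly between $0$ and $K$.

\begin{proposition}\label{pr:L}
Replace $m$ by a number $L\ge\gamma$ in the definition of $WGS^\gamma$. Then sincere students are protected within $F_L(\gamma)$. An equilibrium of a large market is $\gamma$-efficient if each student's lottery cutoffs are within a factor $\exp(L-1)$ of one another.
\end{proposition}

For example, suppose that these cutoffs differ by a factor of at most $20$, so that we can take $L=4$. With $\gamma=2$ the outcome is $2$-efficient, and a sincere student keeps at least three quarters of her best chances, however many schools there are.

\section{Conclusion}

Immunity to strategic admissions has a price, and we have computed it. The last increment of immunity is the most expensive, and a cap on the list is close to the best way of doing without it. This gives a welfare rationale for the mechanisms that the reforms adopted. We do not claim that it was the reformers' motive.

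The rationale has limits. The guarantees are for the worst case, and they assume that students know the distribution of demand. They have content only where lotteries ration seats, since under strict and known priorities little is admissible. The efficiency of $WGS^\gamma$ is proved for large markets only. We have also not located the First-Preference-First mechanism, formerly used in England, relative to the frontier.

Pathak and S\"onmez (2013) and Bonkoungou and Nesterov (2020, 2023) rank given mechanisms by manipulability, without a welfare counterpart. Haeringer and Klijn (2009) began the study of capped lists. Beyhaghi, Saban and Tardos (2017) and Gimbert, Mathieu and Mauras (2021) study their equilibria under uncertainty. Mennle and Seuken (2016) study frontiers between approximate strategy-proofness and additively measured objectives for ordinal mechanisms. Ashlagi and Shi (2016) characterize ordinal and cardinal mechanisms in large markets, and Echenique and Pereyra (2026) let a planner make priorities depend on reports. The efficient end of our frontier corresponds to the pseudo-market of Hylland and Zeckhauser (1979). At the other end, Garg, Tao and V\'egh (2026) obtain a tight logarithmic efficiency bound for the probabilistic serial mechanism.

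Three standard tools enter our proofs: the envelope argument of Myerson (1981), the price argument behind the first welfare theorem, and the use of simple deviations to bound equilibrium welfare, as in Syrgkanis and Tardos (2013).

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Abdulkadiro\u{g}lu, A., Che, Y.-K., and Yasuda, Y. (2011). Resolving conflicting preferences in school choice: The ``Boston mechanism'' reconsidered. \emph{American Economic Review}, 101.

Abdulkadiro\u{g}lu, A., Che, Y.-K., and Yasuda, Y. (2015). Expanding ``choice'' in school choice. \emph{American Economic Journal: Microeconomics}, 7.

Ashlagi, I. and Shi, P. (2016). Optimal allocation without money: An engineering approach. \emph{Management Science}, 62.

Azevedo, E. and Leshno, J. (2016). A supply and demand framework for two-sided matching markets. \emph{Journal of Political Economy}, 124.

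Balinski, M. and S\"onmez, T. (1999). A tale of two mechanisms: Student placement. \emph{Journal of Economic Theory}, 84.

Beyhaghi, H., Saban, D., and Tardos, \'E. (2017). Effect of selfish choices in deferred acceptance with short lists. arXiv:1701.00849.

Bonkoungou, S. and Nesterov, A. (2020). Comparing school choice and college admission mechanisms by their immunity to strategic admissions. arXiv preprint. Revised version in \emph{Theoretical Economics}, 16 (2021), 881--909.

Bonkoungou, S. and Nesterov, A. (2023). Incentives in matching markets: Counting and comparing manipulating agents. \emph{Theoretical Economics}, 18, 965--991.

Chen, Y. and Kesten, O. (2017). Chinese college admissions and school choice reforms: A theoretical analysis. \emph{Journal of Political Economy}, 125.

Dubins, L. and Freedman, D. (1981). Machiavelli and the Gale-Shapley algorithm. \emph{American Mathematical Monthly}, 88.

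Echenique, F. and Pereyra, J. S. (2026). Optimal incentive-compatible assignments with endogenous school priorities. arXiv:2610.28582.

Garg, J., Tao, Y., and V\'egh, L. (2026). Tight efficiency bounds for the probabilistic serial and related mechanisms. Preprint.

Gimbert, H., Mathieu, C., and Mauras, S. (2021). Constrained school choice with incomplete information. arXiv:2109.09089.

Haeringer, G. and Klijn, F. (2009). Constrained school choice. \emph{Journal of Economic Theory}, 144.

He, Y., Miralles, A., Pycia, M., and Yan, J. (2018). A pseudo-market approach to allocation with priorities. \emph{American Economic Journal: Microeconomics}, 10.

Hylland, A. and Zeckhauser, R. (1979). The efficient allocation of individuals to positions. \emph{Journal of Political Economy}, 87.

Immorlica, N., Lucier, B., Weyl, E. G., and Mollner, J. (2017). Approximate efficiency in matching markets. \emph{WINE 2017}. See also the same authors' working paper \emph{Raffles}.

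Kelly, F. (1997). Charging and rate control for elastic traffic. \emph{European Transactions on Telecommunications}, 8.

Mennle, T. and Seuken, S. (2016). The Pareto frontier for random mechanisms. \emph{EC 2016}.

Myerson, R. (1981). Optimal auction design. \emph{Mathematics of Operations Research}, 6.

P\'apai, S. (2026). Singleton-attainability and transparent access in matching. arXiv:2609.27293.

Pathak, P. and S\"onmez, T. (2008). Leveling the playing field: Sincere and sophisticated players in the Boston mechanism. \emph{American Economic Review}, 98.

Pathak, P. and S\"onmez, T. (2013). School admissions reform in Chicago and England: Comparing mechanisms by their vulnerability to manipulation. \emph{American Economic Review}, 103.

Roth, A. (1982). The economics of matching: Stability and incentives. \emph{Mathematics of Operations Research}, 7.

Syrgkanis, V. and Tardos, \'E. (2013). Composable and efficient mechanisms. \emph{STOC 2013}.
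\par\endgroup

\section*{Appendix: Proofs}

We use the convention $0\cdot\infty=0$. We write $\one_{[j]}$ for the indicator vector of the schools $1,\dots,j$.

\medskip
\noindent\emph{\underline{Theorem \ref{th:lower}}: No mechanism guarantees $\gamma$-efficiency and $\rho$-immunity with $\rho<F_m(\gamma)$.}

\begin{proof}
Fix a small $\varepsilon\in(0,1/2]$ and put
\[
\Lambda=32m\,\varepsilon^{-m},\qquad \kappa=\frac1{32m\gamma\Lambda},\qquad q_l=\kappa\,\varepsilon^{m-l}\quad(l=1,\dots,m).
\]
Then $Q_j=q_1+\dots+q_j\le2q_j$ and $2Q_m\le\Lambda q_1$.

The types form a countable dense subset of $\mathcal U=\{u:\Lambda\ge u_1>\dots>u_m\ge1\}$, and each has a positive share. For each $j$ we include a type $b^j$ with share at least $1/(2m)$. Its first $j$ utilities lie in $[\Lambda/2,\Lambda]$ and the others in $[1,2]$.

Suppose that some equilibrium is $\rho$-immune and $\gamma$-efficient. Let $\mathcal X$ be the closed convex hull of the common menu, and let $V(u)=\max_{x\in\mathcal X}u\cdot x$. Then $U_\theta=V(u_\theta)$. All types have the same ranking, so they share the numbers $y_j=V(\one_{[j]})$.

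\textbf{Step 1: Admission chances are small.} Feasibility gives
\[
\tfrac\Lambda2\,y_j\le V(b^j)\le2m\,b^j\cdot q\le2m(\Lambda Q_j+2Q_m)\le8m\Lambda q_j .
\]
Hence $y_j\le16mq_j$. For $u\in\mathcal U$ it follows that $\gamma V(u)\le\gamma\Lambda y_m\le1/2$.

\textbf{Step 2: Shadow prices.} Let $Z$ be the convex hull of all vectors $x'-x_\theta$, where $\theta$ is a type and $x'$ is an assignment with $u_\theta\cdot x'>\gamma U_\theta$. It is nonempty by Step 1. Let $M$ be the cone of vectors that are nonpositive at every full school.

These two sets are disjoint. Indeed, a point of $Z$ is a finite sum $\sum_\theta\nu_\theta(x'_\theta-x_\theta)$ with $u_\theta\cdot x'_\theta>\gamma U_\theta$. If it lay in $M$, scaling down the $\nu_\theta$ would give a feasible reassignment, contrary to $\gamma$-efficiency.

So there is $p\ne0$ with $p\cdot z\ge0$ on $Z$ and $p\cdot z\le0$ on $M$. The second condition says that $p\ge0$, and that $p_s=0$ unless $s$ is full. Now let $x'$ give only school $s$, with probability slightly above $\gamma U_\theta/u_{\theta s}$. This is possible by Step 1. In the limit we obtain
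\begin{equation}\label{eq:cert}
p\cdot x_\theta\le\gamma\,V(u_\theta)\,\frac{p_s}{u_{\theta s}}\qquad\text{for all }\theta\text{ and }s.
\end{equation}
If some $p_s$ were zero, then $p\cdot x_\theta=0$ for all $\theta$. This would give $p\cdot q=\sum_\theta\lambda_\theta\,p\cdot x_\theta=0$, which is impossible. So all prices are positive and all schools are full.

It follows that $q=\sum_\theta\lambda_\theta x_\theta\in\mathcal X$, and so $y_l\ge q_l$. With Step 1 this gives $y_{l-1}/y_l\le16m\varepsilon$. Setting $y_0=0$, we have
\[
L:=\sum_{l=1}^m\Big(1-\frac{y_{l-1}}{y_l}\Big)\in[\,m(1-16m\varepsilon),\ m\,].
\]

\textbf{Step 3: The envelope argument.} Choose $j$ to minimize $p_ly_l$, and scale $p$ so that $p_jy_j=1$. Let $v_l=1/y_l$. Then $v$ is nonincreasing, $v\le p$ and $v_j=p_j$. For $\eta\ge\varepsilon$ define
\[
u^\eta=v_j\one_{[j]}+\eta v,\qquad W(\eta)=V(u^\eta).
\]
The vector $u^\eta$ is nonincreasing, and $u^\eta_1/u^\eta_m\le(1+1/\varepsilon)\,y_m/y_1\le\Lambda$. So a positive multiple of it is a limit of types. Along a subsequence, the assignments of these types converge to some $x\in\mathcal X$ that is optimal for $u^\eta$.

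Inequality \eqref{eq:cert} is unaffected by scaling $u$ and passes to the limit. With $s=j$ and $u_j^\eta=(1+\eta)p_j$, it gives
\[
v\cdot x\le p\cdot x\le\frac{\gamma\,W(\eta)}{1+\eta}.
\]
The function $W$ is positive and convex, and $v\cdot x$ is a subgradient at $\eta$. Hence $(\ln W)'\le\gamma/(1+\eta)$ almost everywhere, and $W(\eta)\le W(\varepsilon)(1+\eta)^\gamma$.

The ideal payoff of $u^\eta$ is
\[
\sum_l(u^\eta_l-u^\eta_{l+1})\,y_l=1+\eta\sum_lv_l(y_l-y_{l-1})=1+\eta L .
\]
A payoff never exceeds the ideal payoff, so $W(\varepsilon)\le1+\varepsilon m$. Immunity also passes to the limit, so $1+\eta L\le\rho W(\eta)$. Altogether,
\[
\rho\ge\frac{1+\eta m(1-16m\varepsilon)}{(1+\varepsilon m)(1+\eta)^\gamma}\qquad\text{for all }\eta\ge\varepsilon .
\]
Since $\rho<F_m(\gamma)$, some $\eta>0$ satisfies $(1+m\eta)/(1+\eta)^\gamma>\rho$. For small enough $\varepsilon$, chosen in terms of $m$, $\gamma$ and $\rho$ only, this is a contradiction.
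\end{proof}

The positive results rest on two lemmas. For an allocation $(x_\theta)$, let $X_{se}$ be the mass of class-$e$ students at school $s$, and let $X_s=\sum_eX_{se}$. Given prices $\pi_s(e)$, the cost of an assignment $x$ to type $\theta$ is $\sum_s\pi_s(e_s(\theta))\,x_s$.

\begin{lemma}\label{le:price}
Let $0\le\pi_s(1)\le\dots\le\pi_s(E)\le\infty$ for each $s$. If $(\tilde x_\theta)$ is admissible at $(x_\theta)$, then
\[
\sum_e\pi_s(e)\tilde X_{se}\le\sum_e\pi_s(e)X_{se}+\pi_s(E)\,(\tilde X_s-X_s)^+ .
\]
In particular, an equilibrium of a large market is $\gamma$-efficient if three conditions hold: prices are zero at schools that are not full; the allocation has finite total cost; and every $x'$ with $u_\theta\cdot x'>\gamma U_\theta$ costs type $\theta$ strictly more than $x_\theta$.
\end{lemma}

\begin{proof}
For finite prices, summation by parts gives
\[
\sum_e\pi_s(e)X_{se}=\pi_s(E)X_s-\sum_{e<E}\big(\pi_s(e+1)-\pi_s(e)\big)\sum_{e'\le e}X_{se'} .
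\]
Admissibility says that the inner sums do not fall, which proves the inequality. For infinite prices, truncate them and let the truncation level grow.

Under the three conditions the term $\pi_s(E)(\tilde X_s-X_s)^+$ vanishes for every $s$. So no admissible allocation costs more than $(x_\theta)$. A reassignment that violates $\gamma$-efficiency would cost strictly more.
\end{proof}

Now fix the lists, classes and lottery numbers of all students but one. Call school $s$ \textbf{attainable} for her if $GS$ assigns her $s$ when she lists only $s$. The next lemma collects known properties; P\'apai (2026) studies the underlying notion in general.

\begin{lemma}\label{le:att}
\begin{itemize}
\item[(a)] With any list, she gets the first attainable school on it, and is unmatched if there is none.
\item[(b)] Whether $s$ is attainable depends on her priorities only through her priority at $s$. It stays attainable if that priority improves.
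\item[(c)] If $s$ has an empty seat under some list of hers, then $s$ is attainable at every priority.
\end{itemize}
\end{lemma}

\begin{proof}
In a large market these statements follow from the definition of cutoffs. Consider a finite market, where $GS$ is strategy-proof (Dubins and Freedman, 1981; Roth, 1982).

(a) If some list yields $s$, then $s$ is attainable. Otherwise a student who wants only $s$ could manipulate. If a listed school is attainable, the list yields that school or a higher one. Otherwise a student whose true preference is that list could manipulate.

(b) She applies nowhere else, so her other priorities are irrelevant. Under $GS$, an improvement in a student's priority never hurts her (Balinski and S\"onmez, 1999).

(c) The order of applications does not affect the outcome, so let her enter last. Since $s$ ends with an empty seat, it has one when she enters. An application to $s$ is then accepted and displaces nobody.
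\end{proof}

\noindent\emph{\underline{Theorem \ref{th:upper}}: $WGS^\gamma$ protects sincere students within $F_m(\gamma)$, and in large markets its equilibria exist and are $\gamma$-efficient.}

\begin{proof}
Write $F=F_m(\gamma)$. Every message satisfies $\beta+|\alpha|\le(1+m\eta)(1+\eta)^{-\gamma}\le F$.

(i) Lottery numbers do not depend on the list, so truthful listing is dominant by Lemma \ref{le:att}(a).

Fix the other students' messages, classes and draws. By Lemma \ref{le:att}(b) there are thresholds $c_s\in[0,\infty]$ such that, up to a null event, $s$ is attainable exactly when $z_s<c_s$. Let $c(A)=\max_{s\in A}c_s$. The sincere message gets a school in $A_j$ with probability $\min\{1,c(A_j)\}$. Any message does so with probability at most
\begin{equation}\label{eq:w}
w_j(\beta,\alpha)=\min\Big\{1,\ \beta\,c(A_j)+\sum_{s\in A_j}\alpha_sc_s\Big\}.
\end{equation}
This is at most $F\min\{1,c(A_j)\}$. Taking expectations over the other students proves (i).

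(ii) In a large market the thresholds are determined by the cutoffs. For class $e$ put $c_s=\infty$ if $C_s\ge Ke$, and $c_s=(C_s-K(e-1))^+$ otherwise.

\textbf{Step 1: The student's problem.} The bounds \eqref{eq:w} can be attained for all $j$ at once. To see this, list the schools truthfully. If $c(A_j)=\infty$, she gets a school in $A_j$ for sure. For the other indices $j$, choose $o_{s_j}=\langle-\sum_{s\in A_j}\alpha_sc_s\rangle$.

The general weight admits her to a school in $A_j$ on an initial segment of $[0,1)$ of length $\min\{1,\beta c(A_j)\}$. The extra weights do so on a final segment of length $\min\{1,\sum_{s\in A_j}\alpha_sc_s\}$. The union has length $w_j$. So her best payoff with weights $(\beta,\alpha)$ is
\[
\Phi(\beta,\alpha)=\sum_jd_j\,w_j(\beta,\alpha).
\]

Put $\tau=\beta+|\alpha|/m$. The allowed weights are exactly the points with $\beta\ge1/K$ in the set
\[
\mathcal B=\{(\beta,\alpha):\ \beta>0,\ \alpha\ge0,\ \tau^\gamma\le\beta^{\gamma-1}\}.
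\]
We claim that the restriction $\beta\ge1/K$ does not lower the maximum of $\Phi$. Take a point of $\mathcal B$ with $\beta<1/K$. Writing $\beta=(1+\eta)^{-\gamma}$ shows that it still satisfies $\beta+|\alpha|\le F=(1+m\eta^*)/K$. Raise $\beta$ to $1/K$, and reduce the extra weights by the same total amount, or to zero if they run out. The new point has $|\alpha|\le m\eta^*/K$, so it is allowed. No $w_j$ falls, because $c(A_j)\ge c_s$ for $s\in A_j$. Hence $U_\theta=\max_{\mathcal B}\Phi$.

\textbf{Step 2: Efficiency.} Use the prices $\pi_s=1/c_s$. They are nondecreasing in the class, and they are zero at schools that are not full. Take any optimal message of type $\theta$, with weights $(\beta,\alpha)$ and assignment $x$. Since $x_s\le(\beta+\alpha_s)c_s$, we have
\begin{equation}\label{eq:cost}
\pi\cdot x\le m\beta+|\alpha|=m\tau\le m .
\end{equation}
Let $u_\theta\cdot x'>\gamma U_\theta$. We claim that $\pi\cdot x'>m\tau$.

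Suppose not. Then $x'_s=0$ whenever $c_s=0$. Choose $a\in(0,1/\gamma)$ with $a\,u_\theta\cdot x'>U_\theta$. For small $\varepsilon>0$ consider the weights
\[
\hat\beta=(1-\varepsilon)\beta,\qquad \hat\alpha_s=(1-\varepsilon)\alpha_s+a\varepsilon\,\pi_sx'_s .
\]
Then $\hat\tau\le(1-\varepsilon+a\varepsilon)\tau$, and so
\[
\frac{\hat\tau^{\gamma}}{\hat\beta^{\gamma-1}}\le\frac{(1-\varepsilon+a\varepsilon)^\gamma}{(1-\varepsilon)^{\gamma-1}}=1-(1-a\gamma)\varepsilon+O(\varepsilon^2)<1 .
\]
Thus $(\hat\beta,\hat\alpha)\in\mathcal B$. Moreover, for every $j$,
\[
w_j(\hat\beta,\hat\alpha)\ge(1-\varepsilon)\,w_j(\beta,\alpha)+a\varepsilon\,x'(A_j).
\]
Indeed, the right side is at most $1$, which settles the case $c(A_j)=\infty$. If $c(A_j)<\infty$, the right side is also at most the second argument of the minimum that defines $w_j(\hat\beta,\hat\alpha)$.

Summing over $j$ gives $\Phi(\hat\beta,\hat\alpha)\ge(1-\varepsilon)U_\theta+a\varepsilon\,u_\theta\cdot x'>U_\theta$. This contradicts Step 1 and proves the claim.

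By the claim and \eqref{eq:cost}, $x'$ costs strictly more than the assignment of every optimal message. It therefore costs more than their mixture $x_\theta$. Lemma \ref{le:price} gives $\gamma$-efficiency.

\textbf{Step 3: Existence.} The allowed weights form a compact set. On this set $\beta K\ge1$, so replacing $c_s=\infty$ by $K$ does not change \eqref{eq:w}. Hence the assignment $x_{s_j}=w_j-w_{j-1}$, with $w_0=0$, is continuous in $(\beta,\alpha,C)$.

Let $R_\theta(C)$ be the convex hull of the assignments that arise from maximizers of $\Phi$, and let $R(C)=\sum_\theta\lambda_\theta R_\theta(C)$. By the maximum theorem and uniform convergence of the sum, $R$ is upper hemicontinuous with nonempty, compact and convex values.

Kakutani's theorem gives cutoffs $C$ and a demand $X\in R(C)$ such that each $C_s$ is the projection of $C_s+q_s-X_s$ onto $[0,KE]$. If $C_s=0$, then $X_s=0<q_s$, which contradicts this equation. So $X_s\le q_s$, with equality if $C_s<KE$. This is an equilibrium.
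\end{proof}

\noindent\emph{\underline{Theorem \ref{th:caps}}: Equilibria of $GS^k$ are immune in hindsight within $m/k$, have average gain at most $k+1$, and in large markets are $(k+1)$-efficient.}

\begin{proof}
\textbf{Immunity.} By Lemma \ref{le:att}(a), a student with hindsight gets her favorite attainable school. A student who lists a uniformly random set of $k$ schools in her true order gets that school with probability $k/m$. Her equilibrium payoff is at least as high as the payoff of this strategy.

\textbf{Average gain.} Let $p_s(e)$ be the probability that $s$ is attainable for a student of class $e$ at $s$, when the others follow the equilibrium. By Lemma \ref{le:att}(b) it is well defined and nonincreasing in $e$. Use the prices $\pi_s(e)=1/p_s(e)$.

Type $\theta$ can list $s$ alone, so $U_\theta\ge u_{\theta s}\,p_s(e_s(\theta))$. Hence every assignment $x'$ satisfies
\begin{equation}\label{eq:dev}
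\frac{u_\theta\cdot x'}{U_\theta}\le\sum_s\pi_s(e_s(\theta))\,x'_s .
\end{equation}
She gets $s$ only if she lists it and it is attainable, and these two events are independent. So $x_\theta$ costs at most the expected length of her list, which is at most $k$. By \eqref{eq:dev} and Lemma \ref{le:price}, every admissible allocation satisfies
\[
\sum_\theta\lambda_\theta\frac{u_\theta\cdot\tilde x_\theta}{U_\theta}\le k+\sum_s\frac{\Delta_s}{p_s(E)},\qquad\text{where }\Delta_s=(\tilde X_s-X_s)^+ .
\]

Let $\phi_s$ be the probability that $s$ has an empty seat in equilibrium. In a large market it is $0$ or $1$. Lemma \ref{le:att}(c) gives $p_s(E)\ge\phi_s$. Also $X_s\ge(1-\phi_s)q_s$, so $\Delta_s\le\phi_sq_s$. If $\Delta_s>0$, then $\phi_s>0$ and
\[
\frac{\Delta_s}{p_s(E)}\le\Delta_s+(1-\phi_s)\frac{\Delta_s}{\phi_s}\le\Delta_s+(1-\phi_s)q_s\le\Delta_s+X_s=\tilde X_s .
\]
Since $\sum_s\tilde X_s\le1$, the average gain is at most $k+1$.

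\textbf{Efficiency.} In a large market use the prices $1/p_s(e)-1$, which vanish at schools that are not full. The assignment $x_\theta$ costs at most $k$. By \eqref{eq:dev}, an assignment with $u_\theta\cdot x'>(k+1)U_\theta$ costs more than $k$. Lemma \ref{le:price} applies.

\textbf{Chinese parallel.} Define attainability and $p_s$ from the first round. A school obtained in a later round had an empty seat after the first, so it is attainable by Lemma \ref{le:att}(c). The immunity argument and \eqref{eq:dev} therefore go through unchanged.

For the average gain, run the argument with the first-round allocation in place of $(x_\theta)$. This is legitimate because in a lottery market every allocation is admissible. For efficiency, note that seats assigned after the first round have price zero.
\end{proof}

\noindent\emph{\underline{Theorem \ref{th:avg}}: In suitable markets, $\rho$-immunity forces an average gain of at least $(1-2\varepsilon)D/\rho$, and a Nash welfare loss of at least $D/(4\rho)$.}

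\begin{proof}
Put $\delta_j=q_j/Q_j^2$, $v_l=\sum_{j\ge l}\delta_j$ and $\mu_j=q_j/(DQ_j)$. Then $v$ is positive and strictly decreasing, $\sum_j\mu_j=1$, and $v\cdot q=\sum_j\delta_jQ_j=D$. All types below rank the schools in the order $1,\dots,m$, so they share the numbers $y_j$. The ideal payoff of $v$ is $\bar V=\sum_j\delta_jy_j$.

(i) A share $1-\varepsilon$ of the students has utilities $v$. For each $j$, a share $\varepsilon\mu_j$ is of type $j$, with utilities $\one_{[j]}+(\varepsilon/v_1)v$.

By feasibility the payoff of $v$ is at most $D/(1-\varepsilon)$. Immunity then gives $\bar V\le\rho D/(1-\varepsilon)$. Type $j$ has $U_j\le y_j+(\varepsilon/v_1)\bar V$. Since $\sum_j\delta_j=v_1$, we get $\sum_j\delta_jU_j\le(1+\varepsilon)\bar V$.

Now give all of school $j$ to type $j$. Each such student gets it with probability $q_j/(\varepsilon\mu_j)=DQ_j/\varepsilon\le1$. By the Cauchy-Schwarz inequality, the average gain is at least
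\[
\sum_j\frac{q_j}{U_j}\ge\frac{\big(\sum_j\sqrt{q_j\delta_j}\big)^2}{\sum_j\delta_jU_j}\ge\frac{D^2}{(1+\varepsilon)\bar V}\ge\frac{1-\varepsilon}{1+\varepsilon}\cdot\frac D\rho\ge(1-2\varepsilon)\frac D\rho .
\]

(ii) Let $\eta=(2\rho-1)/D$. For each $j$, a share $\mu_j$ is of type $j$, with utilities $\one_{[j]}/Q_j+\eta v$. Put $Y=\sum_j\mu_jy_j/Q_j=\bar V/D$, and let $T=\sum_j\mu_jU_j$ be the mean payoff.

The mean ideal payoff is $Y+\eta\bar V=2\rho Y$, so immunity gives $Y\le T/2$. Feasibility gives $T\le Y+\eta\,v\cdot q=Y+2\rho-1$. Hence $T<4\rho$. The geometric mean of the payoffs is therefore below $4\rho$, and at least half of the students have payoffs below $8\rho$.

Giving all of school $j$ to type $j$ admits each such student with probability $DQ_j\le1$. This gives every student a payoff of at least $D$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:caps}]
Each cutoff satisfies $1/N\le C_s\le1$, because a school with $C_s<1$ is full and admits a mass of at most $C_s$. Let $t_j=\max_{s\in A_j}C_s$. The payoff with hindsight is $\sum_jd_jt_j$.

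Put $r=N^{1/(k-1)}$, draw $\omega$ uniformly from $[0,1)$, and let $g_i=r^{i-1-\omega}/N$ for $i=1,\dots,k$. For each $i$, let the student select her favorite school among those with $C_s\ge g_i$, if there is one. She lists the selected schools in her true order.

She then gets a school in $A_j$ with probability at least $\max\{g_i:g_i\le t_j\}$. Since $g_1\le1/N$ and $rg_k>1$, this maximum is distributed as $t_jr^{-\omega}$. Its mean is
\[
t_j\,\frac{1-1/r}{\ln r}\ge\frac{t_j}{1+\ln r}.
\]
Multiplying by $d_j$ and summing proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:L}]
Apart from the definition of the mechanism, the proof of Theorem \ref{th:upper} uses the number of schools only in \eqref{eq:cost}. It suffices to show that $\pi\cdot x\le L\beta+|\alpha|$ for every optimal message.

Since every $d_j$ is positive, an optimal message has $x(A_j)=w_j$ for all $j$. Indices with $c(A_j)=\infty$ contribute no cost, because either $\pi_{s_j}=0$ or $x_{s_j}=0$. Indices with $c_{s_j}=0$ have $x_{s_j}=0$. For the remaining indices, with $c(A_0)=0$,
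\[
x_{s_j}\le\beta\big(c(A_j)-c(A_{j-1})\big)+\alpha_{s_j}c_{s_j},
\]
and the first term is nonzero only if $c(A_j)=c_{s_j}$. Summing over these indices,
\[
\pi\cdot x\le\beta\sum_j\Big(1-\frac{c(A_{j-1})}{c(A_j)}\Big)+|\alpha| .
\]
The first term of the sum equals $1$. Each later term is at most $\ln\big(c(A_j)/c(A_{j-1})\big)$, and by assumption these logarithms add up to at most $L-1$.
\end{proof}

\end{document}
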